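\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\Rb}{\overline{\mathbb R}_-}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complete asymptotics in the 1/9 problem]
{Complete asymptotic expansion in the 1/9 problem\\[.5em]
---Best rational approximation of the exponential\\
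and of the $\varphi$-functions---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the error of the best rational approximation of type $(n,n)$ to $e^z$ on $(-\infty,0]$ has a complete asymptotic expansion. It equals $2H^N\exp(-\frac1{12N}+O(N^{-5}))$, where $H$ is Halphen's constant and $N=n+\frac12$. We also obtain the sharp constant and a complete expansion for the $\varphi$-functions, and prove that their best approximants have no stray poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\em Rational approximations of the exponential} on the half-line $\bR_-=(-\infty,0]$ are a classical subject of approximation theory and a standard tool for stiff evolution equations. For a real function $f$, put
\[
E_n(f):=\inf_r\ \sup_{z\in\bR_-}|f(z)-r(z)|,
\]
where $r$ runs over the real rational functions of type $(n,n)$. Cody-Meinardus-Varga (\cite{CMV}) proved in 1969 that $E_n(\exp)$ decays geometrically. The rate was expected for some time to be $1/9$, until the computations of \cite{TG,CRV} gave a slightly different number.

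The rate was identified by Magnus and established by Gonchar-Rakhmanov (\cite{GR}). It is {\em Halphen's constant} $H=0.1076539\ldots$, the root in $(0,1)$ of
\begin{equation}\label{eq:H}
\sum_{j\ge1}\frac{jH^j}{1-(-H)^j}=\frac18 .
\end{equation}
Magnus (\cite{M94}) then conjectured, and Aptekarev (\cite{Ap}) proved in 2002, that
\begin{equation}\label{eq:Ap}
E_n(\exp)=2H^{n+1/2}\,(1+o(1)).
\end{equation}

Exponential integrators also require approximations of the {\em $\varphi$-functions}
\[
\varphi_\ell(z):=z^{-\ell}\Bigl(e^z-\sum_{j<\ell}\frac{z^j}{j!}\Bigr)\qquad(\ell=0,1,2,\dots).
\]
Schmelzer-Trefethen (\cite{ST}) conjectured that $E_n(\varphi_\ell)^{1/n}\to H$. This was announced by Stahl-Schmelzer (\cite{SS}) and proved recently by Schmelzer (\cite{Sch}), in both cases for a larger class of functions.

As far as we know, no correction term to \eqref{eq:Ap} has been proved, although the numerical values follow a very simple law. Moreover, $n$-th root asymptotics cannot exclude a few poles of the best approximant from staying near the origin. Whether all the poles escape for $\varphi_\ell$ is a case of Conjecture 1 of \cite{SS}, and is recorded as open in \cite[\S5]{Sch}. This leads to the following question:
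\begin{quote}
What is the asymptotic behavior of $E_n$ to all orders in $1/n$, and where are all the poles of the best approximants?
\end{quote}

We answer it for the functions
\begin{equation}\label{eq:class}
f(z)=u_0(z)+u_1(z)e^z,\qquad u_1(z)=bz^{-\ell}(1+O(z^{-1}))\quad(z\to\infty),\quad b\ne0,
\end{equation}
where $u_0,u_1$ are real rational functions, and $f$ is {\em entire and bounded on $\bR_-$}. The function $\varphi_\ell$ is of this form with $b=1$. Throughout the paper we write
\[
N:=n+\tfrac12,\qquad \hbar:=1/N,\qquad L:=-\log H,\qquad \vartheta:=\sum_{j\in\bZ}H^{j^2}.
\]
Numerically, $\vartheta^4/4=0.54584\ldots$.

\begin{mainthm}[Theorems \ref{thm:expansion}, \ref{thm:exp} and \ref{thm:poles}]
Let $f$ be as in \eqref{eq:class}.
\begin{itemize}
\item[(i)] There are real numbers $c_j(f)$ such that, for every $k\ge0$,
\begin{equation}\label{eq:main}
E_n(f)=2|b|\Bigl(\frac{\vartheta^4}{4N}\Bigr)^{\ell}H^N
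\exp\Biggl(\sum_{j=1}^k\frac{c_j(f)}{N^j}+O(N^{-k-1})\Biggr).
\end{equation}
\item[(ii)] For $f=\exp$, only odd $j$ occur in the sum, and
\begin{equation}\label{eq:Magnus}
E_n(\exp)=2H^{n+1/2}\exp\Bigl(-\frac1{12(n+1/2)}+O(n^{-5})\Bigr).
\end{equation}
\item[(iii)] There is a compact analytic arc $\Gamma\subset\bC\setminus\bR_-$, independent of $f$, with the following property. For large $n$, the best approximant to $f$ has exactly $n$ poles, all simple and within a bounded distance of $N\Gamma$. The best approximants converge to $f$ locally uniformly in $\bC$.
\end{itemize}
\end{mainthm}

The proof constructs a nearly best approximant from two pieces. Near the poles, the error is written with a ratio of Hermite functions of an unknown conformal coordinate. Near $\bR_-$, it is the hyperbolic cosine of an unknown odd function on an elliptic curve. The two pieces are matched exactly by the contraction principle.

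The relation to earlier work is as follows.
\begin{enumerate}
\item Formula \eqref{eq:Magnus}, including the absence of an $n^{-3}$ term, is not our discovery. We recall it as an empirical formula of Magnus. His writings on the problem include \cite{M94,MM,M05}, but we cannot give a page reference. We know of no earlier proof.
\item Aptekarev derived \eqref{eq:Ap} from a general theorem on Cauchy integrals, proved by a matrix Riemann-Hilbert analysis. The leading factor in \eqref{eq:main} may also be accessible from that theorem. We do not use it.
\item The rescaled Cauchy integral, the elliptic curve and the arc $\Gamma$ come from \cite{GR}; see also \cite{MM}, and \cite{ST,Sch} for the integral in the case \eqref{eq:class}. We reprove the facts we need. The count of level curves in Lemma \ref{lem:arc} also appears in the work of Xue-Zhang (\cite{XZ}), who determine the limiting distribution of the poles for the exponential on sectors. Their result allows $o(n)$ exceptional poles.
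\item Writing the error as a multiple of the real part of a unimodular function is the idea of the Carath\'eodory-Fej\'er method (\cite{TG}). The reduction of a pair of turning points to the Weber equation by an $\hbar$-dependent coordinate is a known technique of WKB analysis (\cite{AKT}).
\end{enumerate}

We collect standard facts in \S\ref{sec:review}, and study the elliptic curve in \S\ref{sec:curve}. The main results are stated in \S\ref{sec:main}, where (i) and (iii) are proved. The coefficients in (ii) are computed in \S\ref{sec:coeff}. Some remaining questions are listed in \S\ref{sec:conclusion}.

\section{Brief review of rational approximation and Hermite functions}\label{sec:review}

\subsection{Alternation}

Put $\Rb:=\bR_-\cup\{\infty\}$. A real M\"obius map takes $\Rb$ to a compact interval and preserves the type $(n,n)$. Hence a real continuous function $f$ on $\Rb$ has a unique best approximant, and the theorem of de la Vall\'ee Poussin applies. It says the following. Let $r$ be real, of type $(n,n)$ and finite on $\Rb$. If $f-r$ takes values of alternating signs at $2n+2$ successive points of $\Rb$, then $E_n(f)$ is at least the smallest of their moduli.

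\subsection{The Cauchy integral}

Multiplying $f$ by a constant and adding a constant, we assume $b=1$ and $u_0(\infty)=0$. Then $-u_0$ is the sum of the principal parts of $u_1\exp$. Set
\[
f_n(x):=N^\ell f(Nx),\qquad F(x):=N^\ell u_1(Nx)e^{Nx}=e^{Nx+\mu(x,\hbar)} .
\]
We have $E_n(f_n)=N^\ell E_n(f)$. For $x$ near a compact subset of $\bC\setminus\bR_-$ and small $\hbar$, the function $\mu$ is holomorphic in $(x,\hbar)$, and $\mu(x,0)=-\ell\log x$. For large $n$, the residue theorem gives
\begin{equation}\label{eq:Cauchy}
f_n(x)=\frac1{2\pi i}\int\frac{F(t)\,dt}{t-x}
\end{equation}
for $x\in\bR_-$ and for $x$ near $0$. The contour is any fixed path in $\bC\setminus\bR_-$ which comes from $-\infty$ along a horizontal line below $\bR_-$ and returns along one above it.

\subsection{Hermite functions}

Let $\mathsf H_n$ be the Hermite polynomial, and put
\[
\psi(\zeta):=e^{-N\zeta^2}\mathsf H_n(\sqrt{2N}\zeta),\qquad
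\chi_\pm(\zeta):=\frac{e^{N\zeta^2}}{2\pi i}\int_{\bR}\frac{\psi(t)e^{-Nt^2}}{t-\zeta}\,dt\quad(\pm\im\zeta>0).
\]
These extend to entire solutions of the Weber equation $\hbar^2\psi''=4(\zeta^2-1)\psi$, and $\chi_+-\chi_-=\psi$. The Wronskian $\cW:=\psi\chi_\pm'-\psi'\chi_\pm$ is a nonzero constant. The function $\psi$ has $n$ zeros. They are simple, lie in $(-1,1)$, and are at least $\pi/(2N)$ apart by Sturm comparison.

Let $\{\cdot,\cdot\}$ denote the Schwarzian derivative. The WKB phase $\Phi=\sum_{j\ge0}\hbar^{2j}\Phi_j$ is the formal solution of
\begin{equation}\label{eq:WKB}
(\Phi')^2-2\hbar^2\{\Phi,\zeta\}=16(\zeta^2-1),\qquad
\Phi_0(\zeta)=-4\int_1^\zeta\sqrt{t^2-1}\,dt,
\end{equation}
where $\sqrt{t^2-1}\sim t$ at infinity. The function $\Phi_0$ increases by $4\pi i$ along a positive loop around $[-1,1]$, so $e^{N\Phi_0}$ is single-valued outside $[-1,1]$.

For $j\ge1$, the form $\Phi_j'd\zeta$ lives on the rational curve defined by $\sqrt{\zeta^2-1}$. It is odd under the exchange of sheets and has poles only at $\zeta=\pm1$, so it has no residues. We take for $\Phi_j$ its {\em odd} primitive, which is a rational function times $\sqrt{\zeta^2-1}$. Write $\Phi^{(k)}:=\sum_{j\le k}\hbar^{2j}\Phi_j$.

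\begin{lem}\label{lem:Hermite}
For each compact set $K\subset\bC\setminus[-1,1]$ there is $\delta_K>0$ such that, for every $k\ge0$,
\[
\frac{\chi_\pm(\zeta)}{\psi(\zeta)}=i\,e^{-N\Phi^{(k)}(\zeta)}\bigl(1+O(\hbar^{2k+1})\bigr)
\]
uniformly for $\zeta\in K$ with $\pm\im\zeta\ge-\delta_K$.
\end{lem}

This is a form of the classical expansions of \cite{O59}. The constant factor matters to all orders, so we verify it in Appendix \ref{app:Hermite}.

\section{The elliptic curve of the 1/9 problem}\label{sec:curve}

\subsection{Parametrization}

Let $\tau:=-\frac12+\frac{iL}{2\pi}$, so that $e^{2\pi i\tau}=-H$, and let $\bT:=\bC/(\bZ+\tau\bZ)$. The logarithmic derivative of the odd theta function is
\[
Z(v)=\pi\cot\pi v+4\pi\sum_{j\ge1}\frac{(-H)^j}{1-(-H)^j}\sin2\pi jv\qquad(|\im v|<\im\tau).
\]
It is odd, $1$-periodic and real on $\bR$, and $Z(v+\tau)=Z(v)-2\pi i$ (see \cite{WW}). Equation \eqref{eq:H} says exactly that $Z'(1/2)=0$. Thus $-Z'=\wp-\wp(1/2)$. Define
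\[
x:=\frac{4\pi^2}{Z'(v)},\quad y:=1+\frac{Z(v)}{\pi i},\quad
S_0:=xy+4\pi i\Bigl(v-\frac\tau2\Bigr),\quad T_0:=x(1-y)-4\pi iv .
\]
These functions satisfy
\begin{equation}\label{eq:basic}
x\,dy=-4\pi i\,dv,\qquad dS_0=y\,dx,\qquad S_0+T_0=x+L+\pi i .
\end{equation}
Both $y$ and $S_0$ change sign under $v\mapsto\tau-v$, while $T_0$ changes sign under $v\mapsto-v$. Under $v\mapsto v+1$, $S_0$ increases by $4\pi i$ and $T_0$ decreases by $4\pi i$.

The function $x$ is even and elliptic of order two, and $x(-\bar v)=\overline{x(v)}$. Its branch values are
\[
x(0)=0,\quad x(1/2)=\infty,\quad a:=x(\tau/2),\quad \bar a=x((\tau+1)/2).
\]
Since $x\sim-4\pi^2v^2$ at $v=0$, the circle $\bR/\bZ$ is the full preimage of $\Rb$. Hence the cylinder $\cC:=\{0<\im v<\im\tau\}/\bZ$ is a double cover of $\bC\setminus\bR_-$, branched at $a$ and $\bar a$.

We have $T_0'=(1-y)x'$. The zeros and poles of the two factors cancel at $v=0$ and $v=1/2$. Neither factor vanishes on $(0,1/2)$, where $Z$ decreases to $0$. Therefore $T_0$ is holomorphic near $\bR$, and
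\begin{equation}\label{eq:T0}
iT_0'>0\ \text{ on }\bR,\qquad T_0(0)=0,\qquad T_0(1/2)=-2\pi i .
\end{equation}

\begin{lem}\label{lem:mean}
If $\gamma$ is a loop in $\cC$ with $\int_\gamma dv=1$, then $\int_\gamma\log x\,dv=\log(4/\vartheta^4)$.
\end{lem}

\begin{proof}
Put $h=-H$ and $X=e^{2\pi iv}$. Gauss's identity gives $\vartheta=\prod_{j\ge1}(1-h^j)/(1+h^j)$. Comparing zeros, poles and the behavior at $v=0$, we find
\[
x=\frac4{\vartheta^4}\Biggl[\frac{1-X}{1+X}\prod_{j\ge1}\frac{(1-h^jX)(1-h^j/X)}{(1+h^jX)(1+h^j/X)}\Biggr]^2 .
\]
On $\cC$ we have $H<|X|<1$, so the principal logarithm of each factor has mean zero. These logarithms add up to the principal branch of $\log x$, since all of them are real for imaginary $v$.
\end{proof}

\subsection{The arc $\Gamma$}

If $\Gamma$ is an arc from $\bar a$ to $a$ in $\bC\setminus\bR_-$, the preimage of $\bC\setminus(\bR_-\cup\Gamma)$ in $\cC$ has two components. We call the one adjacent to $\im v=0$ the {\em first sheet}. We use it to regard $S_0$, $T_0$ and $U:=\re S_0$ as functions of $x$. Their real parts are single-valued.

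\begin{lem}[cf.\ \cite{GR,XZ}]\label{lem:arc}
There is a simple analytic arc $\Gamma\subset\bC\setminus\bR_-$ from $\bar a$ to $a$, symmetric about $\bR$, with the following properties.
\begin{itemize}
\item[(i)] In the upper half-plane, the set $\{U<0\}$ is a domain bounded by $(-\infty,-L]$ and two arcs issuing from $a$.
\item[(ii)] $\re T_0>0$ on $\bC\setminus\bR_-$.
\item[(iii)] There is a conformal map $\zeta_0$ of a neighborhood of $\Gamma$ with $\zeta_0(\Gamma)=[-1,1]$, $\zeta_0(a)=1$, $\zeta_0(\bar x)=-\overline{\zeta_0(x)}$ and $S_0=\Phi_0(\zeta_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Pi$ be the rectangle with vertices $0,-\frac12,\tau,\tau+\frac12$. It doubly covers the upper half-plane, with ramification at its center $\tau/2$. We count the ends of the set $\{U=0\}$ on $\partial\Pi$.

On the side $[-\frac12,0]$ we have $U=x+L$, which has one simple zero. On the side $[0,\tau+\frac12]$, $x$ increases from $0$ to $+\infty$. By \eqref{eq:basic}, $y$ is real there and increases to $y(\tau+\frac12)=-1$. So $U$ decreases from $L$ to $-\infty$ and has one simple zero, at a point $x_0>0$. At the corner $-\frac12$, $S_0$ has a double pole with real leading coefficient, so exactly one arc of $\{U=0\}$ in $\Pi$ ends there. The symmetry $v\mapsto\tau-v$ doubles the count, which gives six ends.

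At the center, $S_0$ has a zero of order three, so six arcs of $\{U=0\}$ start there. By the maximum principle, this set contains no closed curve and has no end inside $\Pi$. Hence it consists exactly of these six arcs. They project to three arcs from $a$ to $x_0$, $-L$ and $\infty$. Let $\Gamma$ be the first of them together with its mirror image.

The three arcs divide the half-plane into three domains. On the first sheet, $U$ is positive in the one adjacent to $0$ and negative in the one adjacent to $(-\infty,-L)$. It is positive in the third, since it changes sign across the arc to $\infty$. This proves (i).

It also shows that $U\ge0$ on both sides of $\Gamma$, while $U=0$ on $\Gamma$. So $U$ is subharmonic in $\bC\setminus\bR_-$; the points $a,\bar a$ are removable because $U$ is continuous. Thus $\re T_0=\re x+L-U$ is superharmonic, nonconstant, and zero on $\Rb$. This proves (ii).

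Along the left side of $\Gamma$, from $a$ to $\bar a$, the function $S_0/i$ increases from $0$ to $2\pi$, with nonzero derivative at interior points. The function $\Phi_0/i$ does the same along the upper side of $[-1,1]$, from $1$ to $-1$. Hence $\Phi_0(\zeta_0)=S_0$ defines a bijection $\Gamma\to[-1,1]$ which is conformal near the interior points. It is conformal near $a$ too, because $S_0^2$ and $\Phi_0^2$ are holomorphic with triple zeros at $x=a$ and $\zeta=1$. The same holds at $\bar a$. The symmetry follows from
$\overline{S_0(-\bar v)}=S_0(v)-2\pi i$ and $\overline{\Phi_0(-\bar\zeta)}=\Phi_0(\zeta)-2\pi i$ for $\im\zeta>0$.
\end{proof}

Let $\Omega_\rho$ be the preimage under $\zeta_0$ of the interior of the ellipse $|\zeta+\sqrt{\zeta^2-1}|=\rho$. Fix $1<\rho_0<\rho_1<\rho_2$ close to $1$, and put
\[
\Omega:=\Omega_{\rho_2},\qquad \cD:=(\bC\cup\{\infty\})\setminus\overline{\Omega_{\rho_1}},\qquad \cA:=\Omega\cap\cD .
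\]
The preimages $\widetilde\Omega$ and $\widetilde\cD$ in $\bT$ are annuli which cover $\bT$. Both are invariant under the involution $\sigma:v\mapsto-v$ of $\bT$, and the word {\em odd} refers to $\sigma$. We regard $\widetilde\cD$ as a neighborhood of $\bR/\bZ$ in $\bC/\bZ$. We identify $\cA$ with its lift to the first sheet, and fix a simple loop $\gamma\subset\cA$ with $\int_\gamma dv=1$.

Let $g$ be odd and meromorphic on $\widetilde\Omega$ or on $\widetilde\cD$, with no poles on $\cA$. The form $g\,dv$ is $\sigma$-invariant, so the residue theorem between $\gamma$ and $\sigma\gamma$ gives
\begin{equation}\label{eq:res}
\int_\gamma g\,dv=\pm\pi i\sum\Res g\,dv,
\end{equation}
with the sign $+$ for $\widetilde\Omega$ and $-$ for $\widetilde\cD$.

\subsection{A linear matching problem}

We write $H^\infty$ for bounded holomorphic functions with the supremum norm, and set
\[
\mathcal X:=H^\infty(\Omega)\times H^\infty_{\rm odd}(\widetilde\cD)\times\bC .
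\]

\begin{prop}\label{prop:linear}
The map $\cL(\xi,s,\kappa):=\Phi_0'(\zeta_0)\xi+s-\kappa$ is an isomorphism of Banach spaces $\mathcal X\to H^\infty(\cA)$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa=-\int_\gamma\cL(\xi,s,\kappa)\,dv .
\end{equation}
\end{prop}

\begin{proof}
The function $\Phi_0'(\zeta_0)$ is odd on $\widetilde\Omega$, and its only zeros are simple zeros at the two fixed points of $\sigma$. Hence $\Phi_0'(\zeta_0)\xi$ runs over all bounded odd holomorphic functions on $\widetilde\Omega$. Formula \eqref{eq:kappa} follows from \eqref{eq:res}.

If $\cL(\xi,s,\kappa)=0$, then $\kappa=0$, and $\Phi_0'(\zeta_0)\xi$ and $-s$ glue to an odd holomorphic function on $\bT$. This function is zero, so $\cL$ is injective.

Given $g\in H^\infty(\cA)$, put $g_0:=\int_\gamma g\,dv$ and
\[
I(v):=\frac1{2\pi i}\int_\gamma\bigl(Z(v'-v)-Z(v'+v)\bigr)g(v')\,dv' .
\]
Then $I(-v)=-I(v)$ and $I(\tau-v)=2g_0-I(v)$. Let $I_-$ be the restriction of $I$ to the annulus between $-\gamma$ and $\gamma$, and $I_+$ the restriction to the annulus between $\gamma$ and $\tau-\gamma$. Plemelj's formula gives $I_+-I_-=g$ on $\gamma$. By this relation and the symmetries, $I_+$ and $I_-$ extend to bounded holomorphic functions on $\widetilde\Omega$ and $\widetilde\cD$. The decomposition $g=(I_+-g_0)-I_-+g_0$ shows that $\cL$ is onto.
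\end{proof}

\section{Main results: the minimax error and the poles}\label{sec:main}

\subsection{Statement of the main results}

Let $f$ be as in \eqref{eq:class}.

\begin{thm}\label{thm:expansion}
The expansion \eqref{eq:main} holds for every $k$. Its coefficients are $c_j(f)=-\kappa_{j+1}$, where
$(\hat\xi,\hat s,\hat\kappa)=\sum_{j\ge1}\hbar^j(\xi_j,s_j,\kappa_j)$ is the unique formal series with coefficients in $\mathcal X$ satisfying
\begin{equation}\label{eq:formal}
\Phi(\zeta_0+\hat\xi)-\Phi_0(\zeta_0)+\hat s-\hat\kappa=\hbar\,\mu(x,\hbar)\qquad\text{on }\cA .
\end{equation}
\end{thm}

\begin{thm}\label{thm:exp}
For $f=\exp$, we have $c_j=0$ for even $j$, $c_1=-1/12$ and $c_3=0$.
\end{thm}

\begin{thm}\label{thm:poles}
For large $n$, the best approximant $r_n^*$ to $f$ has exactly $n$ poles. They are simple and lie within $O(1)$ of $N\Gamma$. On each compact subset of $\bC$, we have $|f-r_n^*|\le H^Ne^{O(\sqrt N)}$.
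\end{thm}

At order $\hbar^j$, equation \eqref{eq:formal} expresses $\cL(\xi_j,s_j,\kappa_j)$ through lower order terms. So the formal solution exists and is unique by Proposition \ref{prop:linear}.

\subsection{Proof of Theorem \ref{thm:expansion}}

From now on $n$ is large. The letter $\ve$ denotes positive quantities which are $O(e^{-cN})$ for some $c>0$, and may change from line to line.

\subsubsection{Truncation of the contour}

By Lemma \ref{lem:arc}, we can extend $\Gamma$ to a simple smooth arc $J\subset\bC\setminus\bR_-$, symmetric about $\bR$, such that:
\begin{itemize}
\item $J\cap\overline\Omega$ is the set where $\zeta_0$ is real;
\item $U<0$ on $J\setminus\Gamma$;
\item the endpoints of $J$ lie in $\re x<-L$.
\end{itemize}
Take in \eqref{eq:Cauchy} the arc $J$ and two horizontal half-lines. Let $f_J$ be the contribution of $J$. On $\Rb$, and on a fixed small disc about $0$, we have
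\begin{equation}\label{eq:tail}
f_n-f_J=O(\ve H^N).
\end{equation}

Since $2N$ is an integer, $\cosh NT_0$ is a holomorphic function of $x$ on the complement of $\Gamma$ in the sphere. Put $J':=J\setminus\Omega_{\rho_0}$ and
\[
\Delta(x):=\frac{\cosh NT_0(x)}{2\pi i}\int_{J'}\frac{F(t)}{\cosh NT_0(t)}\,\frac{dt}{t-x}.
\]
Then $f_J-\Delta$ is holomorphic in $\cD$, because the singularities of the two integrands at $t=x$ cancel.

Near $J'$ we have $F/\cosh NT_0=O(H^Ne^{NU})$, and $U$ is negative and bounded away from $0$. We deform $J'$ slightly when $x$ is close to it. This gives a constant $c_0>0$ with
\begin{equation}\label{eq:Delta}
\Delta=O\bigl(H^Ne^{N(\re T_0-c_0)}\bigr)
\end{equation}
on $\cA\setminus J$, on $\Rb$, and on the disc about $0$.

\subsubsection{The matching equation}

For $u=(\xi,s,\kappa)\in\mathcal X$, set
\[
\zeta:=\zeta_0+\xi,\qquad T:=T_0+s,\qquad \lambda:=(-1)^nH^Ne^{-N\kappa}.
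\]
We assume $\|u\|<\delta$, where $\delta>0$ is small and independent of $n$. We choose $\delta$ so that $\zeta(\cA)$ stays in the interior of a fixed compact set $K\subset\bC\setminus[-1,1]$, and $\delta<\delta_K/2$. We also require that, on $\cA$, $\re T$ has a positive lower bound and $|\Phi_0(\zeta)-\Phi_0(\zeta_0)|<c_0/2$.

Write $\chi$ for $\chi_\pm$ on the part $\pm\im\zeta_0>0$ of $\Omega$, and define
\begin{equation}\label{eq:pieces}
r_{\rm in}:=f_J-F\,\frac{\chi(\zeta)}{\psi(\zeta)}\quad\text{on }\Omega,\qquad
r_{\rm out}:=f_J-\Delta-2\lambda\cosh NT\quad\text{on }\cD .
\end{equation}
The function $r_{\rm out}$ is holomorphic in $\cD$. The function $r_{\rm in}$ has no jump across $J$, since $\chi_+-\chi_-=\psi$. By Rouch\'e's theorem, $\zeta$ takes each zero of $\psi$ exactly once in $\Omega$. Hence $r_{\rm in}$ is meromorphic with exactly $n$ poles $x_1,\dots,x_n$, all simple.

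The two pieces agree on $\cA$ if and only if the holomorphic function
\[
Q_n(u):=\frac{F\chi(\zeta)/\psi(\zeta)-\Delta}{2\lambda\cosh NT}
\]
is equal to $1$. Put
\[
G^{(k)}(u,\hbar):=\Phi^{(k)}(\zeta_0+\xi)-\Phi_0(\zeta_0)+s-\kappa-\hbar\mu\ \in H^\infty(\cA).
\]
By Lemma \ref{lem:Hermite}, \eqref{eq:Delta} and the choice of $\delta$, we may drop $\Delta$ and replace $2\cosh NT$ by $e^{NT}$, with relative error $O(\ve)$. Using \eqref{eq:basic} and $e^{\pi iN}=i(-1)^n$, we obtain
\begin{equation}\label{eq:Q}
Q_n(u)=e^{-NG^{(k)}(u,\hbar)}\bigl(1+O(\hbar^{2k+1})\bigr)
\end{equation}
for every $k$, uniformly on $\cA$ and for $\|u\|<\delta$.

\begin{prop}\label{prop:match}
For large $n$, the equation $Q_n(u)=1$ has a solution $u_n$ whose asymptotic expansion in $\mathcal X$ is the formal solution of \eqref{eq:formal}. For this solution, $\kappa$ is real, $s$ is purely imaginary on $\bR$, and the functions \eqref{eq:pieces} glue to a real rational function $r$ of type $(n,n)$.
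\end{prop}

\begin{proof}
With the principal logarithm, define
\[
G_n(u):=G^{(0)}(u,\hbar)-\hbar\log\bigl(e^{NG^{(0)}(u,\hbar)}Q_n(u)\bigr).
\]
This is a holomorphic map from the ball $\|u\|<\delta$ to $H^\infty(\cA)$, and $Q_n=e^{-NG_n}$. By \eqref{eq:Q}, for every $k$,
\begin{equation}\label{eq:Gn}
G_n(u)=G^{(k)}(u,\hbar)+O(\hbar^{2k+2}).
\end{equation}

The map $G^{(k)}$ is holomorphic in $(u,\hbar)$. At $\hbar=0$ it is independent of $k$, vanishes at $u=0$, and has derivative $\cL$ there. Let $G$ be $G_n$ or $G^{(k)}(\cdot,\hbar)$. By Cauchy's estimates, $u\mapsto u-\cL^{-1}G(u)$ maps a fixed smaller closed ball into itself with Lipschitz constant $1/2$, once $\hbar$ is small.

Let $u_n$ and $u^{(k)}(\hbar)$ be the respective fixed points. The latter is holomorphic in $\hbar$, vanishes at $\hbar=0$, and solves \eqref{eq:formal} modulo $\hbar^{2k+2}$. By \eqref{eq:Gn}, $u_n=u^{(k)}(\hbar)+O(\hbar^{2k+2})$. This proves the first claim.

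Define $u^*$ by $\xi^*(x)=-\overline{\xi(\bar x)}$, $s^*(v)=\overline{s(-\bar v)}$ and $\kappa^*=\bar\kappa$. All our data are symmetric about $\bR$, and $(\chi_\pm/\psi)(-\bar\zeta)=\overline{(\chi_\pm/\psi)(\zeta)}$. Therefore $G_n(u^*)(x)=\overline{G_n(u)(\bar x)}$. Uniqueness of the fixed point gives $u_n^*=u_n$. So $\kappa$ is real, and $s$, being odd, is imaginary on $\bR$. The glued function is real and meromorphic on the sphere with $n$ simple poles, so it is rational of type $(n,n)$.
\end{proof}

\subsubsection{Completion of the proof}

From now on $u=u_n$, so $\|u\|=O(\hbar)$ and $|\lambda|\asymp H^N$. By \eqref{eq:tail}, \eqref{eq:Delta} and \eqref{eq:pieces},
\begin{equation}\label{eq:error}
f_n-r=\lambda\bigl(2\cosh NT+O(\ve)\bigr)\qquad\text{on }\Rb .
\end{equation}
Since $s$ is odd and $1$-periodic, $s(0)=s(1/2)=0$. Hence $T$ also satisfies \eqref{eq:T0}, with $iT'$ bounded below. So there are points $0=v_0<v_1<\dots<v_{2n+1}=1/2$ with
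\[
NT(v_j)=-\pi ij,\qquad \cosh NT(v_j)=(-1)^j .
\]
Moreover, $|\cosh NT|\le1$ on $\bR$. The theorem of de la Vall\'ee Poussin now gives
\begin{equation}\label{eq:En}
N^\ell E_n(f)=E_n(f_n)=2|\lambda|(1+O(\ve))=2H^Ne^{-N\kappa}(1+O(\ve)).
\end{equation}

The first order of \eqref{eq:formal} is $\cL(\xi_1,s_1,\kappa_1)=-\ell\log x$. By \eqref{eq:kappa} and Lemma \ref{lem:mean}, $\kappa_1=\ell\log(4/\vartheta^4)$. Substituting the expansion of $\kappa$ in \eqref{eq:En} proves Theorem \ref{thm:expansion}. \qed

\subsection{Proof of Theorem \ref{thm:poles}}

Let $r^*=p^*/q^*$ be the best approximant to $f_n$, in lowest terms, and let $q:=\prod_{j}(x-x_j)$. Neither $q$ nor $q^*$ vanishes on $\bR_-$. We scale $p^*$ and $q^*$ so that $\varrho:=q^*/q$ is nonnegative on $\Rb$ with maximum $1$. The rational function
\[
D:=\varrho\,(r^*-r)
\]
has poles only at the points $x_j$, of order at most two. We show that $D$ is small, and deduce that $\varrho$ is nearly constant.

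\subsubsection{Residues on the real circle}

Let $g:=D/(2\lambda\sinh NT)$, an odd meromorphic function on $\widetilde\cD$. On the first sheet, $\re T_0\ge c\im v$ for some $c>0$, by \eqref{eq:T0} and Lemma \ref{lem:arc}. Also $\re s=O(\hbar\im v)$ there. Thus $\re T$ vanishes only on $\bR/\bZ$. The only possible poles of $g$ are therefore the $4n+2$ points $v_j$, $-2n\le j\le2n+1$, where $v_{-j}:=-v_j$. The residue at $v_j$ is $i\alpha_j$, with
\[
\alpha_j=\frac{(-1)^jD(x(v_j))}{2\lambda N\cdot iT'(v_j)}\in\bR,\qquad \alpha_{-j}=\alpha_j .
\]

At $x(v_j)$, \eqref{eq:error} and \eqref{eq:En} give $(-1)^j(f_n-r)/\lambda\ge2-\ve$ and $(-1)^j(f_n-r^*)/\lambda\le2+\ve$. Subtracting, and using $0\le\varrho\le1$, we get $\alpha_j\ge-\ve$. Hence $A:=\sum_j|\alpha_j|$ satisfies
\begin{equation}\label{eq:onesided}
A\le\sum_j\alpha_j+\ve .
\end{equation}

\subsubsection{Comparison on the annulus}

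The function $\eta:=ND\psi(\zeta)^2/(F\cW)$ is bounded and holomorphic in $\Omega$. On $\cA$, the matching equation and the logarithmic derivative of Lemma \ref{lem:Hermite} give
\[
2\lambda\sinh NT=F\frac{\chi(\zeta)}{\psi(\zeta)}(1+O(\ve)),\qquad
\frac{\cW}{\psi(\zeta)\chi(\zeta)}=-N\Phi_0'(\zeta_0)(1+O(\hbar)).
\]
It follows that
\begin{equation}\label{eq:g}
g=-\Phi_0'(\zeta_0)\eta+O(\hbar\|\eta\|)\qquad\text{on }\cA .
\end{equation}

The function $g_1:=g-i\sum_j\alpha_jZ(v-v_j)$ belongs to $H^\infty_{\rm odd}(\widetilde\cD)$. By \eqref{eq:g}, $\cL(\eta,g_1,0)=O(A+\hbar\|\eta\|)$. Proposition \ref{prop:linear} then gives $\|\eta\|=O(A)$.

Next we integrate \eqref{eq:g} over $\gamma$ and apply \eqref{eq:res} to both sides. We obtain $\sum_j\alpha_j=O(\hbar\|\eta\|)=O(\hbar A)$. Together with \eqref{eq:onesided}, this shows
\begin{equation}\label{eq:eta}
A=O(\ve),\qquad \|\eta\|=O(\ve).
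\end{equation}

\subsubsection{Completion of the proof}

At $x_j$ we have $\cW=-\psi'\chi$, so $\Res_{x_j}r=F\cW/(\psi'^2\zeta')$. Since $\varrho r^*=p^*/q$ has at most a simple pole, the coefficient of $(x-x_j)^{-2}$ in $D$ is $-\Res_{x_j}\varrho\cdot\Res_{x_j}r$. By the definition of $\eta$, it also equals $\hbar\eta F\cW/(\psi'\zeta')^2$. Therefore
\[
\beta_j:=\Res_{x_j}\varrho=-\hbar\,\eta(x_j)/\zeta'(x_j),\qquad \sum_j|\beta_j|=O(\ve).
\]

We have $\varrho=\varrho(\infty)+\sum_j\beta_j/(x-x_j)$, and its maximum on $\Rb$ is $1$. So $\varrho(\infty)=1+O(\ve)$. The points $x_j$ are at mutual distances at least $c/N$ for some $c>0$. Hence $\varrho=1+O(\ve)$ on the circles $|x-x_j|=N^{-2}$. By Rouch\'e's theorem, $q^*=\varrho q$ has exactly one zero inside each of these $n$ circles, and these are all its zeros. Since $\zeta(x_j)\in(-1,1)$ and $\xi=O(\hbar)$, each $x_j$ is within $O(\hbar)$ of $\Gamma$. Returning to $z=Nx$ gives the claim on the poles.

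Finally, $De^{-NT}/\lambda$ is uniformly bounded on $\Rb$ by \eqref{eq:error} and \eqref{eq:En}, and on $\cA$ by \eqref{eq:g} and \eqref{eq:eta}. By the maximum principle, it is uniformly bounded on the first sheet over $\cD$. For bounded $z=Nx$ we have $v=O(N^{-1/2})$, so $NT$ and $NT_0$ are $O(\sqrt N)$. Each term of
\[
f_n-r^*=(f_n-f_J)+\Delta+2\lambda\cosh NT-D/\varrho
\]
is then at most $H^Ne^{O(\sqrt N)}$ in modulus. \qed

\section{Computation of the first coefficients}\label{sec:coeff}

Here we prove Theorem \ref{thm:exp}. For $f=\exp$ we have $\mu=0$, so \eqref{eq:formal} involves only $\hbar^2$. By uniqueness, its solution is even in $\hbar$. Thus $c_j=0$ for even $j$. It remains to show that $\kappa_2=1/12$ and $\kappa_4=0$.

\subsection{Reduction to residues}

Write $S:=\Phi(\zeta_0+\hat\xi)=\sum_{j\ge0}\hbar^{2j}S_j$. For $j\ge1$, $S_j$ is odd and meromorphic on $\widetilde\Omega$, with poles only at $\tau/2$ and $(\tau+1)/2$. By \eqref{eq:formal}, $S_j=\kappa_{2j}-s_{2j}$ on $\cA$. So $dS_j/dv$ extends to an even elliptic function with poles only at these two points, and
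\begin{equation}\label{eq:periods}
\int_\gamma dS_j=0,\qquad \kappa_{2j}=\pi i\sum\Res S_j\,dv .
\end{equation}
The second formula follows from \eqref{eq:res}.

Let $v_*$ be one of the two points and $v_*'$ the other, and let $a_*,a_*'$ be the values of $x$ there. Since $(dx/dv)^2$ is a constant multiple of $x(x-a)(x-\bar a)$, we can write $x$ with Jacobi's functions of parameter $m$:
\[
x=a_*\operatorname{cn}^2(w\,|\,m),\qquad w=\omega(v-v_*),\qquad m=\frac{a_*}{a_*-a_*'} .
\]
Here $\omega^2$ is a fixed multiple of $a_*-a_*'$. Put $d:=1-2m$ and $\Lambda:=-4\pi i/\omega$. Exchanging the two points changes the signs of $d$, $\omega^2$ and $\Lambda^2$.

In the rest of this section, primes on functions mean $d/dw$, and $p_j:=S_j'$. By \eqref{eq:WKB} and the chain rule for the Schwarzian, $S'^2-2\hbar^2(\{S,w\}-\{x,w\})$ is $x'^2$ times a series with holomorphic coefficients. So it is $O(w^2)$ at each order in $\hbar$. Also $\{x,w\}=-3/(2w^2)+O(w^2)$, because $x$ is a M\"obius function of $\wp(w)=w^{-2}(1+O(w^4))$. The orders $\hbar^2$ and $\hbar^4$ give
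\begin{align}
p_0p_1&=\{S_0,w\}+\frac3{2w^2}+O(w^2),\label{eq:p1}\\
p_2&=-\frac{p_1^2}{2p_0}+\Bigl(\frac{(p_1/p_0)'}{p_0}\Bigr)'+O(1).\notag
\end{align}
We have $\Res S_j\,dw=-\Res wp_j\,dw$. Integrating by parts, we deduce
\begin{equation}\label{eq:S2}
\Res_{w=0}S_2\,dw=\frac12\Res_{w=0}\Bigl(\frac{wp_1^2}{p_0}+\frac{p_1'}{p_0^2}\Bigr)dw .
\end{equation}

\subsection{The coefficient $c_1$}

Put $t:=w^2$. By \eqref{eq:basic} and $y(v_*)=0$,
\[
p_0=\Lambda\,(\operatorname{cn}^2w)'\int_0^w\frac{dw}{\operatorname{cn}^2w}=:-\frac{2\Lambda t}{V(t)} .
\]
The Taylor series of $\operatorname{cn}^2$ gives
\begin{multline*}
\frac1V=1-\frac{1+2m}3t+\frac{2+26m+6m^2}{45}t^2-\frac{1+60m+90m^2+4m^3}{315}t^3\\
+\frac{2+502m+2628m^2+1004m^3+10m^4}{14175}t^4+\cdots .
\end{multline*}
Hence $V=1+\sum_{j\ge1}V_jt^j$ with
\begin{gather*}
V_1=\frac{2-d}3,\qquad V_2=\frac{7-8d+7d^2}{90},\qquad V_3=\frac{-40+59d+32d^2-31d^3}{1890},\\
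V_4=\frac{-163+704d-370d^2-384d^3+381d^4}{113400}.
\end{gather*}

Write $\Lambda p_1=t^{-2}\sum_{j\ge0}P_jt^j$. Since $\{S_0,w\}=-4/t+2V_1+O(t)$, equation \eqref{eq:p1} gives
\[
P_0=\frac54,\qquad P_1=\frac{V_1}4=\frac{2-d}{12}.
\]
Thus $\Res_{v_*}S_1\,dv=-P_1/(\Lambda\omega)=P_1/(4\pi i)$, and \eqref{eq:periods} yields
\[
\kappa_2=\frac14\Bigl(\frac{2-d}{12}+\frac{2+d}{12}\Bigr)=\frac1{12}.
\]

\subsection{The coefficient $c_3$}

We now need $p_1$ globally. Consider
\[
\phi:=-\frac{Z_v(v-v_*)}{\omega^2}=\frac{\operatorname{dn}^2w}{\operatorname{sn}^2w},\qquad
\tilde\phi:=-\frac{Z_v(v-v_*')}{\omega^2}=-\frac{m(1-m)}{\phi},
\]
where $Z_v=dZ/dv$. The first identity holds because both sides behave like $w^{-2}$ at $v_*$ and vanish at $v_*'=v_*+1/2$. The second is its translate by a half-period. Both functions have zero integral over $\gamma$.

The function $p_1$ is determined by its polar parts and by \eqref{eq:periods}. The polar part at $v_*'$ is obtained from the one at $v_*$ by the sign changes noted above. We get
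\[
\Lambda p_1=\frac5{24}(\phi-\tilde\phi)''+\frac{2-d}{12}\,\phi+\frac{2+d}{12}\,\tilde\phi .
\]
With $M:=m(1-m)=(1-d^2)/4$, we have
\begin{align*}
\phi&=\frac1t+\frac d3+\frac{1-M}{15}t+\frac{d(2+M)}{189}t^2+\frac{(1-M)^2}{675}t^3+\cdots,\\
\tilde\phi&=-M\Bigl(t-\frac d3t^2+\frac{2-17M}{45}t^3+\cdots\Bigr).
\end{align*}
Therefore
\begin{gather*}
P_2=\frac{9+4d-9d^2}{72},\qquad P_3=\frac{-252-1539d+336d^2+1697d^3}{7560},\\
P_4=\frac{-1323+288d+4266d^2-256d^3-2791d^4}{18144}.
\end{gather*}

Substituting $P_0=5/4$ and $P_1=V_1/4$ in \eqref{eq:S2}, we find $\Res S_2\,dw=-R(d)/(8\Lambda^3)$. Here $R(d)$ is the sum of the seven terms in the left column below. The other columns give the odd part of each term, multiplied by $11340$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||r|r|}\hline
\text{term of }R&\text{coefficient of }d&\text{coefficient of }d^3\\ \hline\hline
\frac{105}8V_4&924&-504\\
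\frac{49}4V_1V_3&3871&-2303\\
5V_2^2&-784&-784\\
\frac98V_1^2V_2&-945&-567\\
P_2(V_1^2+5V_2+2P_2)&-420&1260\\
2V_1P_3&-2826&3058\\
P_4&180&-160\\ \hline
\text{sum}&0&0\\ \hline
\end{array}
\]
Since $R$ has degree at most four, it is even. As $\Lambda^2$ changes sign between the two points, \eqref{eq:periods} gives
\[
\kappa_4=\frac{R(d)-R(-d)}{32\Lambda^2}=0 .
\]
This proves Theorem \ref{thm:exp}. Formula \eqref{eq:Magnus} is \eqref{eq:main} with $k=4$. \qed

\begin{rem}\label{rem:numerics}
As a numerical check, which is not used in the proofs, take the values
\[
E_{14}(\exp)=1.83217437825404\cdot10^{-14},\qquad E_{16}(\exp)=2.12485371049522\cdot10^{-16}.
\]
They are the values at infinity of the best approximants tabulated in \cite{Pu}. In both cases,
$N^5\bigl(\log(E_n/2H^N)+1/(12N)\bigr)$ is approximately $-0.00213$.
\end{rem}

\section{Conclusion and open problems}\label{sec:conclusion}

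We have obtained the minimax error to all orders for the exponential and the $\varphi$-functions, and have located all the poles of the best approximants. The following questions are not settled here.

\begin{enumerate}
\item Remark \ref{rem:numerics} indicates that $c_5(\exp)\ne0$, so that the exponent in \eqref{eq:Magnus} is sharp. The method of \S\ref{sec:coeff} gives $c_5$ by a finite computation, which we have not carried out.
\item Is the series $\sum_jc_jN^{-j}$ Borel summable? Its Borel singularities may explain the smaller geometric terms suggested in \cite{M94}.
\item We expect similar expansions on a sector, where the arc is described in \cite{XZ}, and for functions \eqref{eq:class} which have poles away from $\bR_-$.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:Hermite}}\label{app:Hermite}

The formal solutions of the Weber equation are $Y_\pm:=(\Phi')^{-1/2}e^{\pm N\Phi/2}$, with branches fixed on $\bC\setminus(-\infty,1]$. The solution $\psi$ is recessive at both $+\infty$ and $-\infty$, and $\chi_\pm$ is recessive at $\pm i\infty$. The Liouville-Green expansions of recessive solutions (\cite{O59}, \cite[Chapter 10]{O74}) give nonzero constants $A_n$ and $B_n^\pm$ with the following properties, to all orders in $\hbar$.
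\begin{itemize}
\item $\psi\sim A_nY_+$ uniformly on compact subsets of $\bC\setminus[-1,1]$.
\item $\chi_\pm\sim B_n^\pm Y_-$ uniformly near each compact subset of $\{\pm\im\zeta\ge0\}\setminus\{1,-1\}$. Here $Y_-$ is continued from the half-plane $\pm\im\zeta>0$.
\end{itemize}
Since $\chi_-(\zeta)=-\overline{\chi_+(\bar\zeta)}$, we may take $|B_n^+|=|B_n^-|$.

Continue $Y_-$ from the lower half-plane through $(-1,1)$. Each $\Phi_j$ changes sign, because $\Phi_0(1)=0$ and the other primitives were chosen odd. The factor $(\Phi')^{-1/2}$ is multiplied by $i$. So $\chi_-\sim iB_n^-Y_+$ just above $(-1,1)$. There $\re\Phi_0>0$, so this term dominates in $\psi=\chi_+-\chi_-$. Hence $A_n\sim-iB_n^-$ to all orders.

Continuing from the upper half-plane instead multiplies $(\Phi')^{-1/2}$ by $-i$, and gives $A_n\sim-iB_n^+$. Therefore $\chi_\pm/\psi\sim iY_-/Y_+=ie^{-N\Phi}$, which is the claim. \qed

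\begin{thebibliography}{99}

\bibitem{AKT}
T. Aoki, T. Kawai and Y. Takei,
The Bender-Wu analysis and the Voros theory,
in {\it Special Functions (Okayama, 1990)}, Springer, 1991, pp.~1--29.

\bibitem{Ap}
A. I. Aptekarev,
Sharp constants for rational approximations of analytic functions,
{\it Sb. Math.}, {\bf 193} (2002), 1--72.

\bibitem{CRV}
A. J. Carpenter, A. Ruttan and R. S. Varga,
Extended numerical computations on the `1/9' conjecture in rational approximation theory,
Lecture Notes in Math., {\bf 1105}, Springer, 1984, pp.~383--411.

\bibitem{CMV}
W. J. Cody, G. Meinardus and R. S. Varga,
Chebyshev rational approximations to $e^{-x}$ in $[0,+\infty)$ and applications to heat-conduction problems,
{\it J. Approx. Theory}, {\bf 2} (1969), 50--65.

\bibitem{GR}
A. A. Gonchar and E. A. Rakhmanov,
Equilibrium distributions and degree of rational approximation of analytic functions,
{\it Math. USSR-Sb.}, {\bf 62} (1989), 305--348.

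\bibitem{M94}
A. P. Magnus,
Asymptotics and super asymptotics for best rational approximation error norms to the exponential function (the `1/9' problem) by the Carath\'eodory-Fej\'er method,
in {\it Nonlinear Numerical Methods and Rational Approximation II}, Kluwer, 1994, pp.~173--185.

\bibitem{M05}
A. P. Magnus,
`1/9', summary \& afterthoughts, notes, Universit\'e catholique de Louvain, 2005.

\bibitem{MM}
A. P. Magnus and J. Meinguet,
The elliptic functions and integrals of the `1/9' problem,
{\it Numer. Algorithms}, {\bf 24} (2000), 117--139.

\bibitem{O59}
F. W. J. Olver,
Uniform asymptotic expansions for Weber parabolic cylinder functions of large orders,
{\it J. Res. Nat. Bur. Standards}, {\bf 63B} (1959), 131--169.

\bibitem{O74}
F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{Pu}
M. Pusa,
Correction to partial fraction decomposition coefficients for Chebyshev rational approximation on the negative real axis,
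preprint; arXiv:1206.2880.

\bibitem{Sch}
T. Schmelzer, The `1/9'-problem for the $\varphi$-functions, preprint; arXiv:2609.14489.

\bibitem{ST}
T. Schmelzer and L. N. Trefethen,
Evaluating matrix functions for exponential integrators via Carath\'eodory-Fej\'er approximation and contour integrals,
{\it Electron. Trans. Numer. Anal.}, {\bf 29} (2007/08), 1--18.

\bibitem{SS}
H. Stahl and T. Schmelzer, An extension of the `1/9'-problem,
{\it J. Comput. Appl. Math.}, {\bf 233} (2009), 821--834.

\bibitem{TG}
L. N. Trefethen and M. H. Gutknecht,
The Carath\'eodory-Fej\'er method for real rational approximation,
{\it SIAM J. Numer. Anal.}, {\bf 20} (1983), 420--436.

\bibitem{WW}
E. T. Whittaker and G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\bibitem{XZ}
F. Xue and T. Zhang,
Pole rigidity in root-optimal rational approximation of the exponential on infinite sectors,
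preprint; arXiv:2611.19119.

\end{thebibliography}

\end{document}
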